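\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate,url,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem*{main1}{Theorem~\ref{thm:isotopy}}
\newtheorem*{main2}{Theorem~\ref{thm:hyp}}

\DeclareMathOperator{\inter}{int}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}

\begin{document}

\title{Short proofs of the isotopy and hyperbolicity theorems for weaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 57K32, 57K20}
\keywords{Weaves, Links in the thickened torus, Hyperbolic links, Mapping tori}

\begin{abstract}
A weave is a link in the thickened torus made of threads running in the two coordinate directions.
Yoshida proved that isotopic weaves are isotopic via weaves, and determined which weaves are hyperbolic.
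We give short proofs of both theorems.
The first reduces to the fact that two free generators do not commute.
The second follows from the same lemma and Thurston's theorem on mapping tori,
because a weave is a closed pure braid in the diagonal direction.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

Woven cloth is made of two families of threads, the warps and the wefts,
and its pattern records which thread is on top at each crossing.
When the pattern is periodic, one repeat of the cloth is a link in the thickened torus $T^{2} \times I$, called a weave.

The geometry of such patterns was studied by Gr\"{u}nbaum and Shephard \cite{GS80},
and Clapham \cite{Clapham80} gave a test for whether a fabric hangs together.
Link invariants were applied to doubly periodic textiles by Grishanov, Meshkov, and Omel'chenko \cite{GMO07},
and Fukuda, Kotani, and Mahmoudi \cite{FKM23} classified a family of weaves by crossing matrices.
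For links of closed geodesics in the 3-torus, Hui \cite{Hui} found a criterion for hyperbolicity.

In this paper, we give new proofs of the two main theorems of Yoshida \cite{Yoshida26}, in their full generality.
The terms are defined in Sections~\ref{section:isotopy} and~\ref{section:fibration}.

\begin{main1}
Any two isotopic weaves in $T^{2} \times I$ are joined by an ambient isotopy during which the link remains a weave.
\end{main1}

\begin{main2}
Let $m, n \geq 1$.
An $m \times n$-weave is hyperbolic if and only if it is not layered
and no sequence of interchanges of adjacent comparable components produces a pair of parallel components.
\end{main2}

The proof of the first theorem in \cite{Yoshida26} uses linking numbers, the Borromean rings,
a mapping class group computed by Waldhausen's theorem, and Epstein's theorem on curves in surfaces.
We replace all of these by one computation in a free group of rank two (Lemma~\ref{lem:order}).
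The proof of the second theorem in \cite{Yoshida26} cuts $T^{2} \times I$ into cubes,
puts an essential torus in normal position, lists the normal disks, and counts them.
We observe instead that warps and wefts are both monotone in $x+y$, so the complement fibers over the circle.
If it is not hyperbolic, the monodromy preserves a curve.
This curve sweeps out either a layering torus or the boundary of a solid torus in which two threads can be exchanged.
In the latter case Lemma~\ref{lem:order} applies again.
As in \cite{Yoshida26}, the existence of hyperbolic structures comes from Thurston's work.
We use only its form for mapping tori (Theorem~\ref{thm:thurston}), and we assume no result on weaves.

Several ideas come from earlier work.
From \cite{Yoshida26} we keep the plan of comparing the order of the warps in a covering space and then moving them at constant speed.
Our Lemma~\ref{lem:order} corresponds to Lemmas~2.3--2.5 there, and what is new is its proof.
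That proof adapts Artin's observation \cite{Artin47} that a braid acts on a free group fixing the product of the generators.
Reading a woven pattern as a braid is also familiar:
it underlies the weaving knots of Champanerkar, Kofman, and Purcell \cite{CKP16},
and Omelchenko and Meshkov \cite{OM26} describe many periodic textiles by braid-like diagrams.
We have not seen it used to decide which weaves are hyperbolic.

In Section~\ref{section:isotopy}, we fix the terminology and prove Theorem~\ref{thm:isotopy}.
In Section~\ref{section:fibration}, we construct the fibration and prove Theorem~\ref{thm:hyp}.
Section~\ref{section:question} contains a question on the monodromy.

\section{Isotopies via weaves}
\label{section:isotopy}

Let $S^{1} = \bbR / \bbZ$, $I = [0,1]$, and $X = T^{2} \times I = S^{1} \times S^{1} \times I$, with coordinates $(x,y,z)$.
A \emph{warp} and a \emph{weft} are circles of the forms
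\[
\{ (x_{0}, y, h(y)) \mid y \in S^{1} \}
\quad \text{and} \quad
\{ (x, y_{0}, h(x)) \mid x \in S^{1} \},
\]
respectively, where $h \colon S^{1} \to (0,1)$ is continuous.
We call $x_{0}$ or $y_{0}$ the \emph{position} and $h$ the \emph{height function}.
For $m, n \geq 0$, an \emph{$m \times n$-weave} is a disjoint union of $m$ warps and $n$ wefts.
Exchanging $x$ and $y$ exchanges warps and wefts, so every statement about warps has a counterpart for wefts.

Two links are \emph{isotopic} if an ambient isotopy of $X$, starting at the identity, carries one to the other.
They are isotopic \emph{via weaves} if the link can be kept a weave throughout.
For this it suffices to vary the positions and height functions continuously while keeping the components disjoint.
Indeed, for a short time each component stays a section of a thin tube around it,
and its motion extends over the meridian disks of the tube by coning.

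A weave is \emph{regular} if its warps have distinct positions and so do its wefts.
Small translations of the components make any weave regular.
The \emph{diagram} of a regular weave is its projection to $T^{2}$ with the over and under information.
Each warp crosses each weft exactly once.
The \emph{crossing function} of a warp $K$ is the function $c_{K}$ on the set of wefts
that equals $1$ on the wefts that $K$ passes over and $0$ on the others.
Two warps $K$ and $K'$ are \emph{comparable} if $c_{K} \leq c_{K'}$ or $c_{K} \geq c_{K'}$,
and \emph{adjacent} if their positions are consecutive in $S^{1}$.
An \emph{interchange} of two adjacent comparable warps swaps their positions and keeps all crossing functions.
The same terms apply to wefts.

\begin{thm}[{\cite[Theorem 2.1]{Yoshida26}}]
\label{thm:isotopy}
Any two isotopic weaves in $T^{2} \times I$ are joined by an ambient isotopy during which the link remains a weave.
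\end{thm}

\begin{cor}[{\cite[Corollary 2.2]{Yoshida26}}]
\label{cor:isotopy}
Two regular weaves are isotopic if and only if their diagrams are related by interchanges
and by changes of positions that preserve the cyclic orders of the warps and of the wefts.
\end{cor}

We first choose heights for which comparable warps can slide past each other.

\begin{lem}
\label{lem:height}
Regular weaves with the same diagram are isotopic via weaves.
Every diagram is realized by a weave in which all wefts lie in the level $z = 1/2$
and any two comparable warps have disjoint projections to the $(y,z)$-annulus.
\end{lem}
\begin{proof}
For the first assertion, interpolate the height functions linearly.
For the second, number the warps $K_{1}, \dots, K_{m}$ so that the number of wefts that $K_{i}$ passes over is non-decreasing in $i$.
At the position of each weft $W$, let the height $h_{i}$ of $K_{i}$ be
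\[
\frac{c_{K_{i}}(W)}{2} + \frac{i}{2m+2},
\]
and extend $h_{i}$ linearly between consecutive wefts.
(If there are no wefts, put $h_{i} = i/(2m+2)$.)
This gives the required crossings.
If $K_{i}$ and $K_{j}$ are comparable and $i < j$, then $c_{K_{i}} \leq c_{K_{j}}$, and so $h_{i} < h_{j}$ everywhere.
\end{proof}

With these heights, a warp translated in the $x$-direction never meets a weft or a comparable warp, and its crossing function does not change.
In particular, interchanges are realized by isotopies via weaves.

Now let $F_{t}$ be an ambient isotopy from a regular weave $L_{0}$ to a regular weave $L_{1}$.
Since it preserves homotopy classes, it takes warps to warps and wefts to wefts.
Lift it to an isotopy of $\widetilde{X} = \bbR^{2} \times I$ starting at the identity, and let $f$ be the final map.
Then $f$ preserves each of the two boundary planes and commutes with the deck transformations.
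In particular, $f$ moves points by at most some constant $d$.
A \emph{lifted} warp or weft is a component of the preimage of a warp or weft in $\widetilde{X}$.
A lifted warp $a$ has a position $x(a) \in \bbR$, and it crosses each lifted weft once.
Lifted warps are called comparable if their images in $X$ are.

\begin{lem}
\label{lem:order}
Let $a$ and $a'$ be lifted warps of $L_{0}$, and let $b$ be a lifted weft of $L_{0}$.
\begin{enumerate}[\upshape (1)]
\item The weft $b$ passes over $a$ if and only if $f(b)$ passes over $f(a)$.
\item If $x(a) < x(a')$ and $x(f(a)) > x(f(a'))$, then $a$ and $a'$ are comparable.
\end{enumerate}
\end{lem}
\begin{proof}
Let $E$ be $a$ or $a \cup a'$, and let $Y = \widetilde{X} \setminus E$.
A homeomorphism changing only $z$ straightens $E$,
so $Y$ is the product of a line and a strip with one or two punctures.
Hence $\pi_{1}(Y)$ is free on the meridians of the warps in $E$.
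Here the base point lies in the top plane $z=1$,
and the meridian of a warp descends just to its left, passes under it, and returns on its right.

For large $R$, the set $B_{R} = \{ z = 1 \} \cup \{ |x| \geq R \}$ is contractible and misses $E$.
A curve in $Y$ along which $x$ goes from $-\infty$ to $+\infty$ can therefore be truncated and closed up in $B_{R}$,
which gives a well-defined element of $\pi_{1}(Y)$.
This applies to every lifted weft $b$, and to any such curve $u$ in the bottom plane $z=0$.
As in the Wirtinger presentation,
\begin{itemize}
\item $[b]$ is the product, from left to right, of the meridians of those warps in $E$ that $b$ passes under, and
\item $[u]$ is the product, from left to right, of all the meridians.
\end{itemize}
The same description holds in $f(Y) = \widetilde{X} \setminus f(E)$.
Since $f$ moves points by at most $d$, we have $f(B_{R}) \subset B_{R-d}$, and the two ends of each curve stay on their own sides.
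Thus the isomorphism $f_{*} \colon \pi_{1}(Y) \to \pi_{1}(f(Y))$ sends $[b]$ to $[f(b)]$ and $[u]$ to $[f(u)]$.

(1) Take $E = a$. Then $b$ passes over $a$ if and only if $[b] = 1$, and $f_{*}$ preserves this condition.

(2) Take $E = a \cup a'$, and assume that $a$ and $a'$ are not comparable.
Then some lifted weft $b$ passes under $a$ and over $a'$, and some lifted weft $b'$ passes over $a$ and under $a'$.
So $[b]$ and $[b']$ are the two free generators of $\pi_{1}(Y)$, and
\[
[u] = [b][b'].
\]
By (1), $[f(b)]$ and $[f(b')]$ are the meridians of $f(a)$ and $f(a')$, respectively.
Since $f(a')$ lies to the left of $f(a)$, we have
\[
[f(u)] = [f(b')][f(b)].
\]
Applying $f_{*}^{-1}$ gives $[b][b'] = [b'][b]$, which is false in a free group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:isotopy}]
We may assume that the two weaves $L_{0}$ and $L_{1}$ are regular. Let $f$ be as above.
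Give $L_{0}$ the heights of Lemma~\ref{lem:height},
and translate each lifted warp $a$ at constant speed from the position $x(a)$ to the position $x(f(a))$.
This motion descends to $X$, because $f$ commutes with the deck transformations.
Two lifted warps share a position at some time only if $f$ reverses their order.
In that case they are comparable by Lemma~\ref{lem:order}(2), so they do not meet.
Hence the motion is an isotopy via weaves, and it keeps all crossing functions.

Next do the same with the roles of warps and wefts exchanged.
Now every component has the position of its image in $L_{1}$.
By Lemma~\ref{lem:order}(1), the crossings also agree with those of $L_{1}$.
The resulting weave has the diagram of $L_{1}$, and Lemma~\ref{lem:height} completes the isotopy.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:isotopy}]
The moves preserve the isotopy class by Lemma~\ref{lem:height}.
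Conversely, perturb the positions in $L_{0}$ and $L_{1}$ so that, in the above motion,
no three warps and no three wefts ever share a position.
Then the cyclic orders change only by finitely many interchanges.
\end{proof}

\section{Fibrations of weave complements}
\label{section:fibration}

A link $L$ in $X$ is \emph{hyperbolic} if $\inter X \setminus L$ carries a complete hyperbolic metric of finite volume.
It is \emph{layered} if some torus in its complement, called a \emph{layering} torus,
is boundary-parallel in $X$ but not in the complement of $L$.
Two adjacent warps, or two adjacent wefts, are \emph{parallel} if they have the same crossing function.
In this section all weaves are regular.

A simple closed curve in a punctured sphere is \emph{essential} if there are at least two punctures on each side of it.
We use the following standard result of Thurston.
It combines the classification of surface homeomorphisms (\cite{Thurston88}, \cite[Theorem 13.2]{FM12})
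with the hyperbolization of pseudo-Anosov mapping tori (\cite[Theorem 0.1]{Thurston98}, \cite[Theorem 13.1.1]{Hubbard}).

\begin{thm}[Thurston]
\label{thm:thurston}
Let $\varphi$ be an orientation-preserving homeomorphism of a sphere with finitely many, and at least three, punctures.
Suppose that its mapping torus has no complete hyperbolic metric of finite volume.
Then $\varphi$ is isotopic to a homeomorphism that either has finite order
or preserves a non-empty finite union of disjoint, mutually non-isotopic, essential simple closed curves.
\end{thm}

\begin{thm}[{\cite[Theorem 3.2]{Yoshida26}}]
\label{thm:hyp}
Let $m, n \geq 1$.
An $m \times n$-weave is hyperbolic if and only if it is not layered
and no sequence of interchanges of adjacent comparable components produces a pair of parallel components.
\end{thm}

Let $L$ be an $m \times n$-weave with $m, n \geq 1$, and consider the fibration
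\[
\theta \colon X \to S^{1}, \qquad \theta(x,y,z) = x + y.
\]
Its fiber is an annulus $A$.
Every warp and every weft meets each fiber exactly once, so $L$ is a closed pure braid in the annulus.
Thus the pair $(X, L)$ is the mapping torus of a homeomorphism $\varphi$ of $(A, P)$,
where $P = A \cap L$ consists of $m+n$ points, and $\varphi$ fixes $P$ and $\partial A$ pointwise.
The surface $S = \inter A \setminus P$ is a sphere with $m+n+2 \geq 4$ punctures, each of which is fixed by $\varphi$.

\begin{lem}
\label{lem:curve}
If $L$ is not hyperbolic, then $\varphi$ can be chosen to preserve an essential simple closed curve $C \subset S$ and each of its two sides.
\end{lem}
\begin{proof}
Apply Theorem~\ref{thm:thurston} to $\varphi|_{S}$.
An orientation-preserving homeomorphism of the sphere of finite order is conjugate to a rotation (see \cite{CK94}),
so it is the identity if it fixes four points.
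In the finite order case we may therefore take any essential curve as $C$.
In the other case, let $C$ be one of the invariant family of curves.
Disjoint non-isotopic curves partition the punctures differently, and $\varphi$ fixes every puncture,
so the family is not permuted.

In both cases $\varphi(C)$ is isotopic to $C$.
After a compactly supported isotopy of $S$, which does not affect the mapping torus, we have $\varphi(C) = C$.
The sides of $C$ are preserved because the punctures are fixed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
A layering torus is incompressible in $X$, so it is essential in the complement.
Hence a layered weave is not hyperbolic.
Two parallel components can be given the same height function without changing the diagram.
They then cobound a horizontal annulus that misses the other components.
Its core is a homotopically non-trivial loop that can be homotoped into two different ends of the complement,
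which is impossible in a hyperbolic manifold of finite volume.
Since interchanges preserve the isotopy class, both conditions are necessary.

Conversely, suppose that $L$ is not hyperbolic, and take $C$ as in Lemma~\ref{lem:curve}.

First assume that $C$ separates the two boundary circles of $A$.
Then $C$ cuts $A$ into two $\varphi$-invariant annuli, and each contains a point of $P$ because $C$ is essential.
The torus swept out by $C$ therefore cuts $X$ into two copies of $T^{2} \times I$, each containing a component of $L$.
So $L$ is layered.

Otherwise $C$ bounds a $\varphi$-invariant disk in $A$ containing at least two points of $P$.
This disk sweeps out a solid torus $V$.
Identify $\inter V$ with $S^{1} \times \bbC$ so that $\theta$ is the first coordinate.
The components of $L$ in $V$ are graphs of functions $S^{1} \to \bbC$.
In particular they are homotopic to each other, so they are all warps or all wefts.
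By symmetry, we assume that they are warps.

Let $K$ and $K'$ be any two of them.
After a complex affine change of coordinate in each fiber, we have $K = S^{1} \times \{ 1 \}$ and $K' = S^{1} \times \{ -1 \}$.
Take a continuous function $\rho$ equal to $1$ on $[0,1]$ and to $0$ on $[2, \infty)$.
The half twist
\[
F_{t}(\theta, w) = \bigl( \theta, \, e^{\pi i t \rho(|w|)} w \bigr) \qquad (0 \leq t \leq 1)
\]
extends by the identity to an ambient isotopy of $X$.
It exchanges $K$ and $K'$ and fixes everything outside $V$.
So it carries to itself the weave formed by $K$, $K'$, and the components of $L$ outside $V$, which include all the wefts.
We apply Lemma~\ref{lem:order} to this weave.
The lift $f$ fixes every point lying over $X \setminus V$, so part (1) gives $c_{K} = c_{K'}$.
As $K$ and $K'$ were arbitrary, all the warps in $V$ have the same crossing function.

Let $a$ be a lift of $K$, so that $f(a)$ is a lift of $K'$.
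Let $e$ be a lifted warp of $L$ whose position is strictly between $x(a)$ and $x(f(a))$.
If $e$ projects into $V$, it has the same crossing function as $a$.
If not, then $f(e) = e$, so $f$ reverses the order of $a$ and $e$, and part (2) applies.
In either case $e$ is comparable with $a$.
Hence, in one of the two arcs of $S^{1}$ between the positions of $K$ and $K'$, every warp is comparable with $K$.
Interchanging $K$ with these warps one after another makes $K$ adjacent to $K'$, and then $K$ and $K'$ are parallel.
\end{proof}

The theorem is now proved.
For completeness, we check that layering, like the other condition, can be read from the diagram.
It means that the fabric does not hang together (compare \cite{Clapham80}).

\begin{prop}
\label{prop:layered}
A weave is layered if and only if its components can be divided into two non-empty families $L^{+}$ and $L^{-}$
such that $L^{+}$ passes over $L^{-}$ at every crossing between them.
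\end{prop}
\begin{proof}
Given such families, replace $z$ by $(1+z)/2$ on $L^{+}$ and by $z/2$ on $L^{-}$.
The diagram does not change, and $T^{2} \times \{ 1/2 \}$ becomes a layering torus.

Conversely, a layering torus cuts $X$ into two copies of $T^{2} \times I$, each meeting the weave.
Let $L^{+}$ and $L^{-}$ be the parts above and below it.
A lifted weft $b$ of $L^{+}$ can be pushed into the top plane by a bounded homotopy that misses any lifted warp $a$ of $L^{-}$.
In the notation of the proof of Lemma~\ref{lem:order}, we get $[b] = 1$ in $\pi_{1}(\widetilde{X} \setminus a)$, so $b$ passes over $a$.
By symmetry, the warps of $L^{+}$ pass over the wefts of $L^{-}$.
\end{proof}

\section{A further question}
\label{section:question}

If a weave is hyperbolic, then the monodromy $\varphi$ of Section~\ref{section:fibration} is pseudo-Anosov \cite[Theorem 13.1.1]{Hubbard},
and so it has a stretch factor.
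Yoshida \cite[Section 5]{Yoshida26} asks which hyperbolic $m \times n$-weave has the least volume.
The fibration suggests a dynamical counterpart.

\begin{ques}
Which hyperbolic $m \times n$-weaves have the least stretch factor? Do they also have the least volume?
\end{ques}

\begin{thebibliography}{99}

\bibitem{Artin47}
E.~Artin,
\emph{Theory of braids},
Ann. of Math. (2) \textbf{48} (1947), 101--126.

\bibitem{CKP16}
A.~Champanerkar, I.~Kofman, and J.~S.~Purcell,
\emph{Volume bounds for weaving knots},
Algebr. Geom. Topol. \textbf{16} (2016), 3301--3323.

\bibitem{Clapham80}
C.~R.~J.~Clapham,
\emph{When a fabric hangs together},
Bull. London Math. Soc. \textbf{12} (1980), 161--164.

\bibitem{CK94}
A.~Constantin and B.~Kolev,
\emph{The theorem of Ker\'{e}kj\'{a}rt\'{o} on periodic homeomorphisms of the disc and the sphere},
Enseign. Math. (2) \textbf{40} (1994), 193--204.

\bibitem{FM12}
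B.~Farb and D.~Margalit,
\emph{A primer on mapping class groups},
Princeton Mathematical Series 49, Princeton University Press, 2012.

\bibitem{FKM23}
M.~Fukuda, M.~Kotani, and S.~Mahmoudi,
\emph{Classification of doubly periodic untwisted $(p,q)$-weaves by their crossing number},
arXiv:2202.01755.

\bibitem{GMO07}
S.~A.~Grishanov, V.~R.~Meshkov, and A.~V.~Omel'chenko,
\emph{Kauffman-type polynomial invariants for doubly periodic structures},
J. Knot Theory Ramifications \textbf{16} (2007), 779--788.

\bibitem{GS80}
B.~Gr\"{u}nbaum and G.~C.~Shephard,
\emph{Satins and twills: an introduction to the geometry of fabrics},
Math. Mag. \textbf{53} (1980), 139--161.

\bibitem{Hubbard}
J.~H.~Hubbard,
\emph{Teichm\"{u}ller theory and applications to geometry, topology, and dynamics},
Volume 3, Matrix Editions.

\bibitem{Hui}
C.~O.~Y.~Hui,
\emph{A geometric classification of rod complements in the 3-torus},
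arXiv:2307.06317.

\bibitem{OM26}
A.~Omelchenko and V.~Meshkov,
\emph{A topological study of textile structures. Part III: A catalogue of doubly periodic structures and its textile interpretation},
arXiv:2612.09204.

\bibitem{Thurston88}
W.~P.~Thurston,
\emph{On the geometry and dynamics of diffeomorphisms of surfaces},
Bull. Amer. Math. Soc. (N.S.) \textbf{19} (1988), 417--431.

\bibitem{Thurston98}
W.~P.~Thurston,
\emph{Hyperbolic structures on 3-manifolds, II: Surface groups and 3-manifolds which fiber over the circle},
arXiv:math/9801045.

\bibitem{Yoshida26}
K.~Yoshida,
\emph{On isotopies and hyperbolicity of weaves},
arXiv:2605.22129.

\end{thebibliography}

\end{document}
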